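\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{sectsty}
\sectionfont{\large}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convex Polytopes are Self-Coverable: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Keszegh and P\'alv\"olgyi proved that a convex polygon containing $k$ given points is the union of $O(k)$ of its homothets, none of which has a given point in its interior.
We give a short proof from first principles, which needs no Delaunay triangulation, auxiliary points or planarity.
It yields an explicit constant and works unchanged for convex polytopes of any dimension.
\end{abstract}

\section{Introduction}

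\begin{defi}[\cite{KP}]
A family $\mathcal S$ of closed sets is {\em self-coverable}, with {\em self-coverability function} $f$, if whenever $P$ is a set of $k$ points in some $S\in\mathcal S$, we can write $S$ as the union of at most $f(k)$ members of $\mathcal S$ whose interiors are disjoint from $P$.
\end{defi}

A {\em homothet} of $C$ is a set $x+\lambda C$ with $\lambda>0$, and we call it {\em empty} if its interior is disjoint from $P$.
Polygons and polytopes are closed and have nonempty interior.
For $k=0$ the set $S$ covers itself, so we assume $k\ge1$ throughout.

The notion comes from coloring problems.
Suppose that every finite point set has a two-coloring in which each member of $\mathcal S$ with at least $m$ points gets both colors.
Building on Cardinal et al.\ \cite{CKMU}, Keszegh and P\'alv\"olgyi \cite{KP} showed that self-coverability then gives the same for any number of colors, with a threshold polynomial in that number.
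Ackerman, Keszegh and Vizer \cite{AKV} later applied this to squares.
The main theorem of \cite{KP} is the following.

\begin{thm}[Keszegh and P\'alv\"olgyi]\label{thm:polygon}
For every convex polygon $C$ there is a constant $c$ such that the homothets of $C$ are self-coverable with $f(k)\le ck$.
\end{thm}

Their proof, the only earlier one we know of, takes the generalized Delaunay triangulation with respect to $C$, quotes its structural properties, and counts its faces by Euler's formula.
To keep the homothets of the faces inside $C$, it first places a row of auxiliary points on the line of each side for each point of $P$.
We prove the following more general statement directly.

\begin{thm}\label{thm:polytope}
For every convex polytope $C\subset\R^d$ there is a constant $c$ such that the homothets of $C$ are self-coverable with $f(k)\le ck$.
For a polygon one can take $c=\lceil 12\pi D/\rho\rceil$, where $D$ is the diameter of $C$ and $\rho$ is the least positive distance from a vertex to the line of a side.
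\end{thm}

The proof has two steps.
Around each point of $C$ we grow a homothet inside $C$ until it touches a point of $P$.
Then, for each $p\in P$ and each of $c$ narrow cones with apex $p$, we keep just one of the homothets that stopped at $p$, namely one grown from a nearly farthest point of the cone.

We have not seen the case $d\ge3$ in the literature.
It settles the question for all convex bodies, that is, compact convex sets with nonempty interior.

\begin{cor}\label{cor:bodies}
The homothets of a convex body in $\R^d$ are self-coverable if and only if the body is a polytope.
\end{cor}

Section \ref{sec:cones} contains the selection step.
Section \ref{sec:growing} contains the growing step and the proofs of Theorem \ref{thm:polytope} and Corollary \ref{cor:bodies}.
For background on the coloring problems, see the survey \cite{survey}.

\section{Selecting convex sets using narrow cones}\label{sec:cones}

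The argument of this section is not new.
It is the basic step behind the covering theorems of Besicovitch \cite{B} and Morse \cite{M}, and narrow cones are used similarly by Yao \cite{Y}.
The closest statement we know is a lemma of Sol\'e Pi \cite{S}, by which boundedly many members of a family of homothets with a common point cover all the centers.
We include the short proof.

Write $B(q,r)$ for the closed ball with center $q$ and radius $r$.
Given $\eps>0$, fix a partition of the unit sphere of $\R^d$ into finitely many parts of diameter at most $\eps/2$, and let $c=c(d,\eps)$ be the number of parts.
In the plane, $c=\lceil 4\pi/\eps\rceil$ equal arcs will do.

\begin{lem}\label{lem:cones}
Let $p\in\R^d$ and let $X\subset\R^d\setminus\{p\}$ be bounded.
For each $q\in X$ let $Q_q$ be a convex set that contains $p$ and $B(q,\eps|q-p|)$.
Then at most $c$ of the sets $Q_q$ cover $X$.
\end{lem}

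\begin{proof}
Split $X$ into $c$ classes according to the part of the sphere that contains $(q-p)/|q-p|$.
We cover each nonempty class $Y$ by a single set.
Let $R=\sup_{q\in Y}|q-p|$ and choose $s\in Y$ whose distance $r=|s-p|$ satisfies $R\le(1+\eps/2)r$.
Given $q\in Y$, let $y$ and $z$ be the points at distance $R$ and $r$ from $p$ on the ray from $p$ through $q$.
Then
\[
|y-s|\le|y-z|+|z-s|\le (R-r)+\eps r/2\le\eps r,
\]
so $y\in Q_s$.
As $q$ lies on the segment $py$ and $Q_s$ is convex, $q\in Q_s$.
\end{proof}

\section{Self-coverability of convex polytopes using growing homothets}\label{sec:growing}

Write $C=\{x:\ell_j(x)\ge0\text{ for all }j\}$, where the affine function $\ell_j$ is the signed distance from the hyperplane of the $j$th facet.
Let $D$ be the diameter of $C$, let $\rho$ be the least positive value of an $\ell_j$ at a vertex of $C$, and put
\[
\eps=\frac{\rho}{(d+1)D}.
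\]
Fix a set $P\subset C$ of $k\ge1$ points.

Lemma \ref{lem:cones} asks for a ball around $q$, and a homothet inside $C$ cannot provide one if $q$ is too close to the boundary.
We therefore grow the homothet so that each of its facets either is far from $q$ or lies on the corresponding facet of $C$.
Facets of the second kind can be ignored, since we only have to cover points of $C$.

\begin{lem}\label{lem:growing}
For every $q\in C\setminus P$ there are a point $p\in P$ and a convex set $Q$ such that $Q$ contains $p$ and $B(q,\eps|q-p|)$, and $Q\cap C$ is an empty homothet of $C$.
\end{lem}

\begin{proof}
Write $q=\sum_{i=0}^d\alpha_iv_i$ as a convex combination of $d+1$ vertices of $C$.\footnote{This is Carath\'eodory's theorem; in the plane, triangulate $C$ by diagonals. Using all $n$ vertices of $C$ works equally well, with $n$ in place of $d+1$ in the definition of $\eps$.}
For $0<t\le1$, take away $t$ from each weight, or the whole weight if it is smaller, and spread what was taken over $C$.
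That is, put
\[
b_i=\min(\alpha_i,t),\qquad a_i=\alpha_i-b_i,\qquad \lambda=\sum_i b_i,\qquad H(t)=\sum_i a_iv_i+\lambda C.
\]
The homothet $H(t)$ contains $q=\sum_i a_iv_i+\lambda\sum_i(b_i/\lambda)v_i$, its diameter is $\lambda D\le(d+1)tD$, and $H(1)=C$.
Since $\sum_i a_i+\lambda=1$, we have $\ell_j(\sum_i a_iv_i+\lambda y)=\sum_i a_i\ell_j(v_i)+\lambda\ell_j(y)$ for every $y$, and hence
\begin{equation}\label{eq:facets}
H(t)=\{x:\ell_j(x)\ge m_j\text{ for all }j\},\qquad\text{where } m_j=\sum_i a_i\ell_j(v_i)\ge0.
\end{equation}

For small $t$ the set $H(t)$ misses $P$, for $t=1$ it contains $P$, and the $m_j$ are continuous in $t$.
So there is a least $t>0$ for which $H(t)$ contains some $p\in P$; fix this $t$ and $p$.
Then $H(t)$ is empty, because an interior point satisfies the inequalities in \eqref{eq:facets} strictly and so also satisfies them for a slightly smaller $t$.

Let $Q$ be the convex set defined by only those inequalities in \eqref{eq:facets} that have $m_j>0$.
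The omitted ones read $\ell_j(x)\ge0$, so $Q\cap C=H(t)$, and in particular $p\in Q$.
If $m_j>0$, then for some $i$ both $a_i$ and $\ell_j(v_i)$ are positive.
For this $i$ we have $b_i=t$ and $\ell_j(v_i)\ge\rho$, and therefore
\[
\ell_j(q)-m_j=\sum_h b_h\ell_j(v_h)\ge t\rho .
\]
Thus $B(q,t\rho)\subseteq Q$.
Finally, $p$ and $q$ both lie in $H(t)$, so $\eps|q-p|\le\eps(d+1)tD=t\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
By scaling and translating, it is enough to cover $C$ itself.
Assign to each $q\in C\setminus P$ a point $p_q\in P$ and a set $Q_q$ by Lemma \ref{lem:growing}.
For each $p\in P$, apply Lemma \ref{lem:cones} to $X=\{q:p_q=p\}$.
Altogether at most $ck$ of the sets $Q_q$ cover $C\setminus P$, where $c=c(d,\eps)$.
Their intersections with $C$ are empty homothets, whose union is a closed subset of $C$ containing $C\setminus P$.
Hence this union is $C$.
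For $d=2$ we have $c=\lceil4\pi/\eps\rceil=\lceil12\pi D/\rho\rceil$.
\end{proof}

Theorem \ref{thm:polygon} is the case $d=2$.

\begin{proof}[Proof of Corollary \ref{cor:bodies}]
One direction is Theorem \ref{thm:polytope}.
For the other, let $P$ consist of one interior point of a convex body $C$.
An empty homothet $H\subseteq C$ has ratio $\lambda<1$, so $H=(1-\lambda)x+\lambda C$, where the center $x$ lies in $C$ as it is the fixed point of a contraction of $C$ into itself.
An extreme point of $C$ of the form $(1-\lambda)x+\lambda y$ with $y\in C$ must equal $x$.
So $H$ contains at most one extreme point of $C$.
If finitely many such homothets cover $C$, then $C$ has finitely many extreme points and is a polytope.
\end{proof}

\section{Remarks and open problems}

For a triangle, the $\alpha_i$ are the barycentric coordinates of $q$, and $H(t)$ is the intersection of $C$ with a homothet whose centroid is $q$.
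Cutting triangles back to $C$ in this way already appears in \cite{KP}.
For other polygons such an intersection need not be a homothet, and the formula for $H(t)$ is what replaces it.

In the plane, the linear dependence of $c$ on $D/\rho$ cannot be improved in general.
For $w>1$, the symmetric trapezoid of height $1$ with bases $1$ and $1/w$ has $D/\rho\le2w$, and it is shown in \cite{KP} that it requires $f(k)\ge(w-1)k$.
For particular shapes our constant is far from optimal, and we do not recover the exact values $2k+1$ for triangles and $2k+2$ for squares found in \cite{KP}.
It would be interesting to find the exact values for simplices and cubes in higher dimensions, and the order of the best constant for the regular $n$-gon, where Theorem \ref{thm:polytope} gives $c=O(n^2)$.

\end{document}
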